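\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{thmi}{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{con}[equation]{Convention}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DATM}{DATM}
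\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\Hm}{\mathrm H}
\newcommand{\R}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Site}{\mathcal S}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\lis}{\mathrm{lis}}

\begin{document}

\title[Fine étale sheaves and Artin-Tate motives]{Fine étale sheaves and Artin-Tate motives with finite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an unconditional solution to Beilinson's problem of constructing fine étale $\Z/m$-sheaves: a tensor exact category of filtered constructible sheaves whose Yoneda Ext groups are the motivic cohomology groups of any smooth variety. A variant covers singular varieties, and describes Artin-Tate motives over any variety in terms of filtered sheaves.
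\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

With finite coefficients, motivic cohomology is determined by étale cohomology. Indeed, for a smooth variety $X$ and an integer $m$ invertible on $X$, the Beilinson-Lichtenbaum conjecture (now a theorem \cite{SV,GL,Voe}) says that
\begin{equation}\label{BL}
\Hm^i_{\mathrm M}(X,\Z/m(j))=\Hm^i_{\Nis}(X,\tau_{\le j}\R\rho_*\mu_m^{\otimes j}),
\end{equation}
where $\rho$ maps the étale site to the Nisnevich site. On the other hand, motivic cohomology is meant to classify \emph{extensions}, as étale cohomology does for étale sheaves. Because of the truncation, the formula does not tell us what these are extensions of. Along with the conjecture, Beilinson posed in 1987 the problem of constructing explicitly a category of ``fine étale $\Z/\ell^n$-sheaves'' \cite[5.10.D(vi)]{Bei}.

The problem is informal, and we understand it as Positselski does in \cite{Pos15}. One asks for a tensor exact category, defined in terms of étale sheaves on $X$, with
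\begin{itemize}
\item invertible objects $\Z/m(j)$, and an exact faithful tensor functor to étale sheaves sending them to $\mu_m^{\otimes j}$;
\item exact functors $f^*$ for all morphisms $f$, and $f_!$ for quasi-finite $f$;
\item isomorphisms $\Ext^i(\Z/m,\Z/m(j))\cong \Hm^i_{\mathrm M}(X,\Z/m(j))$ for smooth $X$.
\end{itemize}
Such a category cannot be abelian. Over an algebraically closed field, the Bott element $\Z/m\to\Z/m(1)$ would have neither kernel nor cokernel, and yet it is not invertible.

Positselski's candidate is the category $\F(X)$ of filtered constructible sheaves whose graded pieces are, at each point, cyclotomic twists of permutation modules. A sequence is declared exact if its graded pieces split at each point. He proves that $\F(X)$ has the correct Ext groups for all smooth $X$ if and only if the \emph{$K(\pi,1)$-conjecture} holds for Artin-Tate motives over fields \cite{Pos15}. In the presence of roots of unity, that conjecture is a Koszulity hypothesis on Galois cohomology \cite{Pos11}. It is open. Its counterpart for Tate motives, the Koszulity of the Galois cohomology algebra, is likewise known only in special cases, such as local and global fields \cite{Pos14} and fields with finitely generated maximal pro-$\ell$ Galois group \cite{Pst}.

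Here we keep Positselski's notion of exactness but drop the condition on the graded pieces. Thus a \emph{fine sheaf} is a finitely filtered constructible étale sheaf of $\Z/m$-modules with flat graded pieces, and $\Z/m(j)$ is $\mu_m^{\otimes j}$ placed in filtration degree $j$. The resulting category $\M(X)$ solves the problem, with no hypothesis (for a more general statement see Theorem~\ref{ext}).

\begin{thmi}\label{intro-ext}
Let $X$ be a noetherian $\Z[1/m]$-scheme. For all integers $i,j$ there are canonical isomorphisms
\[
\Ext^i_{\M(X)}(\Z/m,\Z/m(j))\cong\Hm^i_{\Nis}(X,\tau_{\le j}\R\rho_*\mu_m^{\otimes j}).
\]
If $X$ is smooth over a field or a Dedekind domain, these are the motivic cohomology groups $\Hm^i_{\mathrm M}(X,\Z/m(j))$.
\end{thmi}

The reason for the enlargement is easy to explain. A resolution of a sheaf, endowed with its canonical filtration, is a filtered resolution with \emph{split} graded pieces. These pieces are the syzygies of the resolution, and they are rarely permutation modules. Once they are allowed, Ext groups are computed by Deligne's décalage \cite{Del}. Over a field this is close to the general theory in \cite{Pos11}, where the class of graded pieces can be prescribed freely, and we claim no novelty for that case of Theorem~\ref{intro-ext}.

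Having enlarged the category, one should ask what it still has to do with motives. Write $\DATM(X,\Z/m)$ for the triangulated category of Artin-Tate motives over $X$, and $\DATM^{\lis}(X,\Z/m)$ for the part generated by Tate twists of finite étale $X$-schemes. The two agree if $X$ is the spectrum of a field. We prove the following (cf.\ Theorem~\ref{embedding}).

\begin{thmi}\label{intro-lisse}
Let $X$ be smooth over a field in which $m$ is invertible. There is a fully faithful tensor triangulated functor
\[
\DATM^{\lis}(X,\Z/m)\hookrightarrow\D^b(\M(X))
\]
which preserves the objects $\Z/m(j)$, and under which the étale realization corresponds to forgetting the filtration.
\end{thmi}

Singularities present a second difficulty, independent of Koszulity. Formula \eqref{BL} fails for some normal surfaces. As these are finite over smooth ones, $\D^b(\F(X))$ differs from $\DATM(X,\Z/m)$ already for smooth surfaces, and the conditional equivalence of \cite{Pos15} is limited to curves. We overcome this by running the same construction in Geisser's eh-topology. The resulting category $\M_{\eh}(X)$ captures all Artin-Tate motives, in any dimension (cf.\ again Theorem~\ref{embedding}).

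\begin{thmi}\label{intro-all}
Let $X$ be any scheme of finite type over a field in which $m$ is invertible. There is a fully faithful tensor triangulated functor
\[
\DATM(X,\Z/m)\hookrightarrow\D^b(\M_{\eh}(X)).
\]
In particular, the motivic cohomology ring of $X$ with $\Z/m$-coefficients is the Yoneda algebra $\bigoplus_{i,j}\Ext^i_{\M_{\eh}(X)}(\Z/m,\Z/m(j))$.
\end{thmi}

The proof combines our computation of Ext groups with a Beilinson-Lichtenbaum theorem for Artin motives over valuation rings. Together they show that both categories arise from the same étale data by truncating and sheafifying. Rebuilding motivic categories over a field from truncated Galois-theoretic data is a known technique; see \cite{BHS,BBX}.

Let us stress that we do not prove the $K(\pi,1)$-conjecture. The Yoneda extensions in Theorem~\ref{intro-ext} may pass through fine sheaves which are not Artin-Tate motives, and the conjecture amounts to saying that these can be avoided (Corollary~\ref{kpi1}).

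\section{Conventions}\label{sec:conventions}

We fix $m\ge2$ and set $\Lambda=\Z/m$. All schemes are separated $\Z[1/m]$-schemes, and $X$ is noetherian. Sheaves are sheaves of $\Lambda$-modules unless stated otherwise. A $\Lambda$-module is flat if and only if it is injective, so an injection of flat modules has flat cokernel.

For exact categories we follow \cite{Buh}, and speak of conflations and inflations. The groups $\Ext^i$ are Yoneda's; they are also the morphisms of degree $i$ in the bounded derived category $\D^b$. In a stable $\infty$-category, $\map$ denotes the mapping spectrum and $\Map$ the mapping space. Truncations are indexed cohomologically, so $\tau_{\le0}$ is the connective cover. Large categories are treated as small in a bigger universe.

Most arguments apply to two settings at once. Each consists of a category $\Site_X$ of $X$-schemes and two topologies $t\subset t'$ on it.
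\begin{itemize}
\item[(N)] $\Site_X$ consists of the étale $X$-schemes of finite type, $t$ is the Nisnevich and $t'$ the étale topology. A \emph{local $X$-scheme} is the henselization of some $U\in\Site_X$ at a point.
\item[(C)] $\Site_X$ consists of all $X$-schemes of finite type, $t$ is the cdh-topology, and $t'$ the eh-topology, generated by cdh and étale covers \cite{Gei06}. A \emph{local $X$-scheme} is the spectrum of a henselian valuation ring over $X$.
\end{itemize}
The morphism from the $t'$-site to the $t$-site is denoted by $\rho$. Every cover has a finite refinement, so cohomology commutes with filtered colimits in both topologies.

Let $x=\Spec O$ be a local $X$-scheme, $O^{\mathrm{sh}}$ a strict henselization, and $G_x$ the Galois group of $O^{\mathrm{sh}}$ over $O$. For $H\subset G_x$ open, $\Spec (O^{\mathrm{sh}})^H$ is again a local $X$-scheme. A presheaf on $\Site_X$ is evaluated on $O$ by taking the colimit over all $\Spec O\to U$, and similarly on $O^{\mathrm{sh}}$. In this way the rings $O$ form a conservative family of points for $t$, and the rings $O^{\mathrm{sh}}$ one for $t'$ \cite{GK}.

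The \emph{stalk} of a $t'$-sheaf $Q$ at $x$ is the discrete $G_x$-module $Q_x=Q(O^{\mathrm{sh}})$. For example, the free $t'$-sheaf $\Lambda[U]$ on $U\in\Site_X$ has as stalk the permutation module on $U(O^{\mathrm{sh}})$. The colimit of the Hochschild-Serre spectral sequences for the finite Galois covers of $O$ degenerates, since $O^{\mathrm{sh}}$ is a point for $t'$. This gives
\begin{equation}\label{stalks}
(\R^n\rho_*Q)(O)=\Hm^n(G_x,Q_x).
\end{equation}

\section{Triangulated category of Artin-Tate motives}\label{sec:motives}

We collect the facts about motives needed in Sections~\ref{sec:valuation} and~\ref{sec:embedding}. Let $k_0$ be a prime field in which $m$ is invertible. For a quasi-compact $k_0$-scheme $S$, let $\DM(S)$ be the $\infty$-category of modules in $\mathrm{SH}(S)$ over the pullback of Voevodsky's spectrum $\Hm\Lambda$ from $k_0$. For $S$ noetherian of finite dimension this is the category $\DM_{\mathrm{cdh}}(S,\Lambda)$ of \cite{CD15}. Its unit is denoted by $\Lambda$. For $E\in\DM(S)$ and an $S$-scheme $T$ we write $\RG(T,E)=\map(\Lambda,E|_T)$.

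\begin{enumerate}
\item[(M1)] The categories $\DM(S)$ satisfy the six functor formalism, including localization and base change \cite{CD15,Hoy17}. In particular, $f_!$ is left adjoint to $f^*$ for $f$ étale, and right adjoint for $f$ finite. The presheaves $\RG(-,E)$ are cdh-sheaves \cite{Cis}.
\item[(M2)] $\RG(-,E)$ takes cofiltered limits of schemes with affine transition maps to colimits \cite[Appendix C]{Hoy14}. It is unchanged by passing to the reduction and, in positive characteristic, to the perfection \cite{EK}.
\item[(M3)] On noetherian schemes of finite dimension there is a symmetric monoidal étale realization $\DM(S)\to\D(S_{\et},\Lambda)$, which commutes with $f^*$ and $f_!$ and sends $\Lambda(1)$ to $\mu_m$ \cite{CD15,CD16}. The induced maps on cohomology extend to limits of such schemes by (M2).
\item[(M4)] If $O$ is a local ring of a smooth $k_0$-scheme, the realization identifies $\RG(O,\Lambda(j))$ with $\tau_{\le j}\RG_{\et}(O,\mu_m^{\otimes j})$ for all $j\in\Z$. This is the Beilinson-Lichtenbaum theorem \cite{SV,GL,Voe}; for $j<0$ both sides vanish.
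\end{enumerate}

For $w\colon W\to X$ étale of finite type put $\mathrm M(W)=w_!\Lambda$. The category of \emph{Artin-Tate motives} $\DATM(X,\Lambda)$ is the thick subcategory of $\DM(X)$ generated by the $\mathrm M(W)(j)$, $j\in\Z$. Allowing only finite étale $W$ defines $\DATM^{\lis}(X,\Lambda)$.

\begin{rmk}
In \cite{Pos15} the generators are the $f_!\Lambda(j)$ for all quasi-finite $f$. This makes no difference. Indeed, $X$ has a stratification such that over each stratum $f$ is a universal homeomorphism followed by the restriction of an étale $X$-scheme. The claim then follows from localization and invariance under universal homeomorphisms \cite{EK}.
\end{rmk}

\section{Fine sheaves}\label{sec:fine}

\begin{con}
Until the end of Section~\ref{sec:ext} we work in either of the settings (N) and (C). A $t'$-sheaf is called \emph{admissible} if its stalks are flat over $\Lambda$ and if, in setting (N), it is constructible.
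\end{con}

\begin{dfn}\label{fine}
A \emph{fine sheaf} on $X$ is a $t'$-sheaf $N$ with a finite decreasing filtration $F^\bullet N$ whose graded pieces $\gr^jN$ are admissible. Morphisms preserve the filtrations. A sequence $N'\to N\to N''$ with zero composite is a \emph{conflation} if
\[
0\to(\gr^jN')_x\to(\gr^jN)_x\to(\gr^jN'')_x\to0
\]
is a split exact sequence of $G_x$-modules, for all $j$ and all local $X$-schemes $x$.
\end{dfn}

We denote this category by $\M(X)$ in both settings, and write $\M_{\eh}(X)$ when we specifically mean (C). In setting (N) it suffices to test splitting at the points of $X$ itself, since the other local $X$-schemes only restrict the action to open subgroups. This is the notion of exactness introduced in \cite[\S1]{Pos15}.

\begin{lem}\label{exact}
The category $\M(X)$ is exact and idempotent complete. A morphism $f$ is an inflation if and only if all $(\gr^jf)_x$ are split monomorphisms.
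\end{lem}
\begin{proof}
Finitely filtered sheaves form an exact category whose conflations are the sequences with exact graded pieces. Fine sheaves are closed under extensions and summands in it. The functors $(\gr^j-)_x$ are exact, hence preserve pushouts of inflations and pullbacks of deflations. Split monomorphisms are stable under composition and pushout, and dually for split epimorphisms. So the sequences of Definition~\ref{fine} again satisfy the axioms.

If all $(\gr^jf)_x$ are split monomorphisms then $f$ is a strict monomorphism. The graded pieces of its cokernel are the cokernels of the $\gr^jf$, and these are admissible. Thus $f$ is an inflation. The converse is clear.
\end{proof}

For an admissible sheaf $Q$, let $Q\langle j\rangle$ be $Q$ placed in filtration degree $j$. We identify $Q$ with $Q\langle0\rangle$, and put $\Lambda(j)=\mu_m^{\otimes j}\langle j\rangle$.

The filtration on a stalk of a fine sheaf splits $\Lambda$-linearly. Hence the usual tensor product of filtered sheaves satisfies $\gr^n(M\otimes N)=\bigoplus_{a+b=n}\gr^aM\otimes\gr^bN$. It makes $\M(X)$ a tensor category in which $\otimes$ is exact in each variable and the $\Lambda(j)$ are invertible. Forgetting the filtration is an exact faithful tensor functor.

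\begin{rmk}\label{functoriality}
Let $u\colon U\to X$ belong to $\Site_X$. The restriction functor $u^*$ has a left adjoint $u_\sharp$, with $u_\sharp u^*N=\Lambda[U]\otimes N$. The stalk $(u_\sharp Q)_x$ is a direct sum, over the $G_x$-orbits in $U(O^{\mathrm{sh}})$, of modules induced from stalks of $Q$. So both functors are exact on fine sheaves, and they remain adjoint on bounded derived categories.

In setting (N), the usual functors $f^*$, for any morphism $f$ of noetherian schemes, and $f_!$, for quasi-finite $f$, are exact on fine sheaves for the same reason. On stalks they are given by restriction and by sums of inductions, respectively (cf.\ \cite[\S2]{Pos15}). Thus $\M(X)$ meets the first two requirements of the introduction.
\end{rmk}

The next two lemmas explain how the topology $t$ enters. We take hypercovers to have all their terms in $\Site_X$.

\begin{lem}\label{hypercover}
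If $U_\bullet\to U$ is a $t$-hypercover, then the complex
\[
\cdots\to\Lambda[U_1]\to\Lambda[U_0]\to\Lambda[U]\to0
\]
is acyclic in the exact category $\M(X)$.
\end{lem}
\begin{proof}
Let $x=\Spec O$ be a local $X$-scheme, and consider the map of simplicial discrete $G_x$-sets $U_\bullet(O^{\mathrm{sh}})\to U(O^{\mathrm{sh}})$. For each open subgroup $H$ it is a trivial Kan fibration on $H$-fixed points, because $(O^{\mathrm{sh}})^H$ is a point for $t$. By induction over orbits of simplices, it has the right lifting property against all monomorphisms of simplicial discrete $G_x$-sets. It is therefore an equivariant homotopy equivalence.

So the stalk of our complex is contractible as a complex of $G_x$-modules. In particular the complex is exact, its sheaves of cycles are admissible, and the short exact sequences it consists of split at every $x$.
\end{proof}

\begin{lem}\label{efface-zero}
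Let $Q$ be admissible, $U\in\Site_X$, and $c\in\Hm^i_t(U,\rho_*Q)$ with $i>0$. There is an inflation $Q\to Q'$ of admissible sheaves which kills $c$.
\end{lem}
\begin{proof}
By Verdier's hypercovering theorem, $c$ is represented by a cocycle $\Lambda[U_i]\to Q$ on some $t$-hypercover $U_\bullet\to U$. By Lemma~\ref{hypercover}, the cocycle factors through the image $Z$ of $\Lambda[U_i]\to\Lambda[U_{i-1}]$, and $Z\to\Lambda[U_{i-1}]$ is an inflation. Let $Q\to Q'$ be its pushout along $Z\to Q$. With coefficients in $Q'$ the cocycle is a coboundary.
\end{proof}

\section{Décalage}\label{sec:decalage}

In this section we attach to each filtered sheaf a complex of $t$-sheaves, generalizing the truncation in \eqref{BL}.

Choose a conservative set of points for $t'$. For a $t'$-sheaf $Q$, let $C^\bullet(Q)$ be its Godement resolution, regarded as a complex of $t$-sheaves. It represents $\R\rho_*Q$, and each $C^n$ is an exact functor. We write $Z^n(Q)\subset C^n(Q)$ for the $t$-sheaf of cocycles.

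For any finitely filtered $t'$-sheaf $N$, fine or not, define a subcomplex $K(N)$ of $C^\bullet(N)$ by
\[
K^n(N)=\{s\in C^n(F^nN)\mid ds\in C^{n+1}(F^{n+1}N)\}.
\]
This is the zeroth step of the décalée filtration \cite[1.3.3]{Del}. Its $n$-cocycles are $Z^n(F^nN)$, and its $n$-coboundaries are those cocycles which lie in $dC^{n-1}(F^{n-1}N)$. Hence its cohomology sheaves are
\begin{equation}\label{cohomology-K}
\mathcal H^n(K(N))=\im\bigl(\R^n\rho_*F^nN\to\R^n\rho_*F^{n-1}N\bigr).
\end{equation}
The projection $K^0(N)\to Z^0(\gr^0N)$ defines a natural morphism of complexes
\[
\varepsilon\colon K(N)\to\rho_*\gr^0N.
\]

\begin{exa}\label{pure}
For $N=Q\langle j\rangle$, the term $K^n(N)$ is $C^n(Q)$ if $n<j$, is $Z^j(Q)$ if $n=j$, and vanishes if $n>j$. In other words, $K(Q\langle j\rangle)=\tau_{\le j}\R\rho_*Q$.
\end{exa}

\begin{lem}\label{K-exact}
The functor $K$ takes conflations of fine sheaves to short exact sequences of complexes of $t$-sheaves.
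\end{lem}
\begin{proof}
The sheaf $K^n(N)$ is the preimage of $Z^n(\gr^nN)$ in $C^n(F^nN)$. So there is a natural exact sequence
\[
0\to C^n(F^{n+1}N)\to K^n(N)\to Z^n(\gr^nN)\to0.
\]
Let $N'\to N\to N''$ be a conflation. The functor on the left is exact on it, and the one on the right is left exact. It remains to see that $Z^n(\gr^nN)\to Z^n(\gr^nN'')$ is surjective. Coboundaries lift because $C^{n-1}$ is exact, so it suffices to show that $\R^n\rho_*\gr^nN\to\R^n\rho_*\gr^nN''$ is surjective. This follows from \eqref{stalks}, since $(\gr^nN)_x\to(\gr^nN'')_x$ has a $G_x$-equivariant section.
\end{proof}

Given sheaves $Q\subset I$ and an integer $j$, let $J_j(Q,I)$ be the sheaf $I$ with the two-step filtration
\[
F^{j+1}=0,\qquad F^j=Q,\qquad F^{j-1}=I.
\]
If $Q$ and $I$ are admissible then so is $I/Q$, and $J_j(Q,I)$ is a fine sheaf. These objects will play the role of injectives.

\begin{lem}\label{two-step}
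Let $Q\subset I$ with $I$ injective, and let $J=J_j(Q,I)$.
\begin{enumerate}
\item If $j\neq0$ then $\Hm^i_t(U,K(J))=0$ for all $U\in\Site_X$ and $i>0$.
\item If $j=0$ then $\varepsilon\colon K(J)\to\rho_*Q$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For $j<0$ we have $K(J)=0$, and for $j=0$ we have $K(J)=Z^0(Q)$, directly from the definition. Let $j>0$, and apply \eqref{cohomology-K}. For $1\le n\le j$ the target of the map is $\R^n\rho_*I=0$, and for $n>j$ its source is zero. Hence $K(J)$ is quasi-isomorphic to $\rho_*I$, which is an injective $t$-sheaf.
\end{proof}

\section{Extension groups}\label{sec:ext}

Fix $U\in\Site_X$ and write $T^i(N)=\Hm^i_t(U,K(N))$. By Lemma~\ref{K-exact}, the $T^i$ form a $\delta$-functor on $\M(X)$. It vanishes in negative degrees, and
\[
T^0(N)=(F^0N)(U)=\Hom_{\M(X)}(\Lambda[U],N).
\]

\begin{pro}\label{efface}
Let $N$ be a fine sheaf and $c\in T^i(N)$ with $i>0$. There is an inflation $N\to N'$ in $\M(X)$ which kills $c$.
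\end{pro}
\begin{proof}
By Lemma~\ref{efface-zero} there is an inflation $\gr^0N\to Q_0$ killing $\varepsilon(c)$. For $j\ne0$ put $Q_j=\gr^jN$. From now on, $j$ runs through the finitely many integers with $Q_j\neq0$.

Embed $Q_j$ in an injective sheaf $I_j$, and extend the composite
\[
F^jN\to\gr^jN\to Q_j\to I_j
\]
to a morphism $\varphi_j\colon N\to I_j$. It sends $F^jN$ to $Q_j$ and $F^{j+1}N$ to zero, so it is a filtered morphism $N\to J_j(Q_j,I_j)$. By Lemma~\ref{two-step} and the naturality of $\varepsilon$, every $\varphi_j$ kills $c$.

Next we arrange for $I_j$ to be admissible, no longer asking that it be injective.
\begin{itemize}
\item[(C)] There is nothing to change. Since $\Lambda[V]$ is flat, $I_j(V)=\Hom(\Lambda[V],I_j)$ is an injective, hence flat, $\Lambda$-module for all $V\in\Site_X$. So the stalks of $I_j$ are flat.
\item[(N)] The sheaf $I_j$ is the filtered union of its constructible subsheaves $I'$ containing $Q_j+\varphi_j(N)$. By \eqref{cohomology-K}, the group $T^i(J_j(Q_j,I_j))$ is the colimit of the groups $T^i(J_j(Q_j,I'))$. So $c$ already dies for one such $I'$. By \cite[IX, 2.14]{SGA4}, $I'$ embeds in a finite sum of sheaves $\pi_*\Lambda$ with $\pi$ finite. This sum is admissible, and we take it as the new $I_j$.
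\end{itemize}

Now $N'=\bigoplus_jJ_j(Q_j,I_j)$ is a fine sheaf, and $\varphi=(\varphi_j)\colon N\to N'$ kills $c$. One component of $\gr^j\varphi$ is the map $\gr^jN\to Q_j$, which is a split monomorphism on each stalk. So the same holds for $\gr^j\varphi$, and $\varphi$ is an inflation by Lemma~\ref{exact}.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{ext}
For $U\in\Site_X$ and $N\in\M(X)$ there are natural isomorphisms
\[
\theta^i\colon\Ext^i_{\M(X)}(\Lambda[U],N)\xrightarrow{\sim}\Hm^i_t(U,K(N)).
\]
Under them, forgetting the filtration corresponds to the map to $\Hm^i_{t'}(U,N)$ induced by $K(N)\subset C^\bullet(N)$. In particular, for every admissible $Q$,
\[
\Ext^i_{\M(X)}(\Lambda[U],Q\langle j\rangle)\cong\Hm^i_t(U,\tau_{\le j}\R\rho_*Q).
\]
\end{thm}
\begin{proof}
This is the usual effaceability argument. Put $E^i=\Ext^i_{\M(X)}(\Lambda[U],-)$. A Yoneda class is obtained from the identity of $\Lambda[U]$ by applying connecting maps. Hence $E^0=T^0$ extends uniquely to a morphism of $\delta$-functors $\theta\colon E^\bullet\to T^\bullet$. Uniqueness of such extensions gives both the naturality in $U$ and the compatibility with forgetting the filtration.

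Let $i>0$, and assume that $\theta^{i-1}$ is bijective on all objects. Given $c\in T^i(N)$, choose an inflation $N\to N'$ killing it (Proposition~\ref{efface}). Then $c$ is the boundary of a class in $T^{i-1}(N'/N)\cong E^{i-1}(N'/N)$. So $\theta^i$ is surjective.

Let $e\in E^i(N)$ with $\theta^i(e)=0$. The first map $N\to N'$ of a Yoneda extension representing $e$ is an inflation which kills $e$. So $e$ is the boundary of some $e'\in E^{i-1}(N'/N)$. The class $\theta^{i-1}(e')$ has zero boundary, hence lifts to $T^{i-1}(N')$. By induction $e'$ lifts to $E^{i-1}(N')$, and therefore $e=0$.

The last assertion is Example~\ref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-ext}]
Apply Theorem~\ref{ext} in setting (N), with $U=X$ and $Q=\mu_m^{\otimes j}$. The identification with motivic cohomology is \eqref{BL}. Over a Dedekind domain, that formula follows from the Bloch-Kato conjecture \cite{Voe} by \cite{Gei04}.
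\end{proof}

\begin{exa}
For a smooth variety $X$ we get $\mathrm{CH}^j(X)/m\cong\Ext^{2j}_{\M(X)}(\Lambda,\Lambda(j))$. So an algebraic cycle modulo $m$, even a homologically trivial one, is determined by an exact sequence of filtered constructible sheaves.
\end{exa}

\begin{rmk}
In setting (N), the isomorphisms $\theta^i$ commute with pullback along any morphism $f\colon Y\to X$. Indeed, choose the sets of points so that $f$ maps one into the other. There is then a natural map $K(N)\to f_*K(f^*N)$, hence a morphism of $\delta$-functors, and uniqueness applies once more.
\end{rmk}

\section{Artin-Tate motives over henselian rings}\label{sec:valuation}

Our next goal is the motivic counterpart of Theorem~\ref{ext}.

\begin{con}\label{convention-field}
From now on $X$ is of finite type over a field $k$, with prime field $k_0$. In setting (N) we assume $X$ smooth, and let $\mathcal P$ be the class of finite étale $X$-schemes. In setting (C), $X$ is arbitrary and $\mathcal P$ is the class of all étale $X$-schemes of finite type.
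\end{con}

\begin{lem}\label{components}
Let $W\in\mathcal P$ and let $\Spec O$ be a local $X$-scheme. Then $W_O$ is a finite disjoint union of local $X$-schemes. Each component is either finite étale over $O$ or, in setting \textup{(C)}, of the form $\Spec O'[1/f]$. Here $O'$ is a henselian valuation ring integral over $O$, and $f\in O'$ is a non-zero non-unit.
\end{lem}
\begin{proof}
This is clear in setting (N). In setting (C), the scheme $W_O$ is normal with finitely many generic points. By Zariski's main theorem, each component is a quasi-compact open subscheme of $\Spec O'$, where $O'$ is the integral closure of $O$ in a finite extension of its fraction field. As $O$ is henselian, $O'$ is a henselian valuation ring. Its finitely generated ideals are principal, so the component is $\Spec O'[1/f]$ for some $f\ne0$. This is a local $X$-scheme, because a coarsening of a henselian valuation is henselian. If $f$ is a unit then the component is integral and of finite type over $O$, hence finite.
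\end{proof}

For $W=X$ the following result is known; see \cite{BEM} for much more general statements in that case.

\begin{pro}\label{BL-local}
Let $w\colon W\to X$ be in $\mathcal P$, let $\Spec O$ be a local $X$-scheme, and let $j\in\Z$. The étale realization induces an equivalence
\[
\RG(O,\mathrm M(W)(j))\xrightarrow{\sim}\tau_{\le j}\RG_{\et}(O,w_!\mu_m^{\otimes j}).
\]
\end{pro}
\begin{proof}
By base change we may treat the components $W'$ of $W_O$ separately. We proceed in three steps.
\begin{enumerate}
\item Suppose $W'=\Spec O$. In setting (N), the ring $O$ is a filtered colimit of smooth $k_0$-algebras. In setting (C) the same holds in characteristic zero, by Zariski's local uniformization. In positive characteristic it holds for the perfection of $O$, by Temkin's inseparable local uniformization \cite{Tem} (see \cite{AD}), and neither side changes under perfection. Being local, the ring in question is then a filtered colimit of local rings of smooth $k_0$-schemes. We conclude by (M2) and (M4).

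\item Suppose $W'$ is finite étale over $O$. Then $w_!=w_*$ on $W'$, and the claim is step (1) for the local $X$-scheme $W'$.

\item Suppose $W'=\Spec O'[1/f]$ as in Lemma~\ref{components}. We show that both sides vanish. The closed fibre of $W'\to\Spec O$ is empty and $O$ is henselian, so the étale side is zero.

Write $O'$ as the filtered union of its finite $O$-subalgebras $A$ with $f\in A$ and $A[1/f]=O'[1/f]$. These are free $O$-modules, hence finitely presented algebras. The map $W'\to\Spec O$ is an open immersion into $\Spec A$ followed by a finite map. By localization, the motivic side is therefore
\[
\fib\bigl(\RG(A,\Lambda(j))\to\RG(A/f,\Lambda(j))\bigr).
\]
By cdh descent, the transition maps between these fibres are equivalences. So by (M2) the motivic side is also
\[
\fib\bigl(\RG(O',\Lambda(j))\to\RG(O'/\mathfrak p,\Lambda(j))\bigr),
\]
where $\mathfrak p$ is the radical of $(f)$, a prime ideal. Now $O'$ and $O'/\mathfrak p$ are henselian valuation rings with the same residue field $\kappa$. By step (1), both terms are identified with $\tau_{\le j}\RG_{\et}(\kappa,\mu_m^{\otimes j})$, and the fibre vanishes.\qedhere
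\end{enumerate}
\end{proof}

For $U\in\Site_X$ let $\mathcal D(U)$ be the derived $\infty$-category of $t'$-sheaves on $\Site_U$. We compose the étale realization with the inverse image functor $\D(U_{\et},\Lambda)\to\mathcal D(U)$, which is the identity in setting (N). It sends $w_!\mu_m^{\otimes j}$ to $\Lambda[W]\otimes\mu_m^{\otimes j}$, and it does not change the cohomology of this sheaf. Indeed, by proper base change $\RG_{\et}(-,w_!\mu_m^{\otimes j})$ satisfies eh-descent, and its values on strictly henselian rings are concentrated in degree zero.

\begin{cor}\label{BL-global}
For $W\in\mathcal P$ and $j\in\Z$, the realization identifies the $t$-sheaf $\RG(-,\mathrm M(W)(j))$ on $\Site_X$ with $\tau_{\le j}\R\rho_*(\Lambda[W]\otimes\mu_m^{\otimes j})$.
\end{cor}
\begin{proof}
It is a $t$-sheaf by (M1). Since $X$ is noetherian of finite dimension, equivalences of $t$-sheaves of spaces or spectra are detected on stalks (see \cite{EHIK}). Now apply Proposition~\ref{BL-local}.
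\end{proof}

\section{Embedding theorem}\label{sec:embedding}

We keep Convention~\ref{convention-field}. At this point we know that motives and fine sheaves have abstractly isomorphic groups of morphisms between generators. It remains to produce a functor. The following statement contains Theorems~\ref{intro-lisse} and~\ref{intro-all}.

\begin{thm}\label{embedding}
Let $\mathcal T\subset\DM(X)$ be the thick subcategory generated by the $\mathrm M(W)(j)$ with $W\in\mathcal P$ and $j\in\Z$. There is a fully faithful, exact, symmetric monoidal functor
\[
\mathcal T\to\D^b(\M(X)),\qquad \mathrm M(W)(j)\mapsto\Lambda[W](j).
\]
Its composite with forgetting the filtration is the realization $\mathcal T\to\mathcal D(X)$.
\end{thm}
\begin{proof}
Consider the two presheaves of symmetric monoidal stable $\infty$-categories on $\Site_X$ given by
\[
\C_1(U)=\DM(U),\qquad\C_2(U)=\D^b(\M(U)).
\]
Here $\D^b$ is the quotient of the $\infty$-category of bounded complexes by the tensor ideal of acyclic ones. Realization and forgetting the filtration define exact symmetric monoidal morphisms $r_\nu\colon\C_\nu\to\mathcal D$, for $\nu=1,2$.

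For $W\in\mathcal P$ and $a\in\Z$ put
\[
P_1(W,a)=\mathrm M(W)(a)[a],\qquad P_2(W,a)=\Lambda[W](a)[a].
\]
Let $\W_\nu(U)\subset\C_\nu(U)$ be the full subcategory of finite sums of restrictions of these objects. It contains the unit and is closed under tensor products.

Fix $V,W\in\mathcal P$ and $a,b\in\Z$, and set $j=b-a$ and $Q=\Lambda[W]\otimes\mu_m^{\otimes j}$. By adjunction (see (M1) and Remark~\ref{functoriality}) we have
\begin{equation}\label{mapping}
\map_{\C_\nu(U)}\bigl(P_\nu(V,a)|_U,P_\nu(W,b)|_U\bigr)=\Phi_\nu(V\times_XU)[j],
\end{equation}
where
\[
\Phi_1(Y)=\RG(Y,\mathrm M(W)(j)),\qquad\Phi_2(Y)=\map_{\D^b(\M(X))}(\Lambda[Y],Q\langle j\rangle).
\]
We claim the following.
\begin{enumerate}
\item \emph{The presheaf \eqref{mapping} is a $t$-sheaf in $U$.} It suffices to see that $\Phi_\nu$ is one, and for $\nu=1$ this is (M1). The presheaf $\Phi_2$ takes finite disjoint unions to products. Let $Y_\bullet\to Y$ be the Čech nerve of a $t$-cover. By Lemma~\ref{hypercover}, the map from the complex $\Lambda[Y_n]\to\dots\to\Lambda[Y_0]$ to $\Lambda[Y]$ has cone $Z_n[n+1]$ for some $Z_n\in\M(X)$. The spectrum $\map(Z_n[n+1],Q\langle j\rangle)$ lies in cohomological degrees $>n$. Letting $n$ grow gives $\Phi_2(Y)=\lim\Phi_2(Y_\bullet)$.

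\item \emph{The stalks of \eqref{mapping} are connective.} By Corollary~\ref{BL-global} and Theorem~\ref{ext}, the cohomology groups of $\Phi_\nu(Y)$ are $\Hm^i_t(Y,\tau_{\le j}\R\rho_*Q)$, naturally in $Y$. So the stalks of $\Phi_\nu[j]$ are connective. The stalk of \eqref{mapping} at $O$ is $\Phi_\nu(V_O)[j]$, which is a finite product of such stalks by Lemma~\ref{components}.

\item \emph{The functor $r_\nu$ is fully faithful on the $\infty$-category $\W_\nu(U)$.} By the same two results, the map induced by $r_\nu$ on $\pi_n$ of the mapping space is
\[
\Hm^{j-n}_t(V\times_XU,\tau_{\le j}\R\rho_*Q)\to\Hm^{j-n}_t(V\times_XU,\R\rho_*Q).
\]
This is bijective for all $n\ge0$, as the cone of $\tau_{\le j}\R\rho_*Q\to\R\rho_*Q$ lies in degrees $>j$.
\end{enumerate}

The objects $P_1(W,a)$ and $P_2(W,a)$ have the same image in $\mathcal D(X)$. By (3), the presheaves $\W_1$ and $\W_2$ are therefore both equivalent to the same subpresheaf of $\mathcal D$, compatibly with tensor products. By (1) and (2), Proposition~\ref{comparison} applies. It extends $\W_1(X)\simeq\W_2(X)$ to a symmetric monoidal equivalence, over $\mathcal D(X)$, between the stable subcategories which they generate.

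Finally, $\D^b(\M(X))$ is idempotent complete because $\M(X)$ is \cite{BS}. So the resulting embedding extends to $\mathcal T$.
\end{proof}

Let us spell out the case $X=\Spec k$, in setting (N). The category $\M(k)$ consists of finite filtered Galois modules with $\Lambda$-flat graded pieces. Positselski's category $\F(k)$ is the closure under extensions of the objects $\Lambda[W](j)$.

\begin{cor}\label{kpi1}
Let $k$ be a field in which $m$ is invertible.
\begin{enumerate}
\item The category $\DATM(k,\Lambda)$ is tensor equivalent to the thick subcategory of $\D^b(\M(k))$ generated by $\F(k)$.
\item The $K(\pi,1)$-conjecture for Artin-Tate motives over $k$ with coefficients in $\Lambda$ holds if and only if $\D^b(\F(k))\to\D^b(\M(k))$ is fully faithful.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is Theorem~\ref{embedding}. It identifies $\F(k)$ with the closure under extensions of the $\mathrm M(W)(j)$, recovering a theorem of \cite{Pos11}. The conjecture states that Yoneda Ext groups in this exact category map bijectively to the groups of morphisms in $\DATM(k,\Lambda)$. By the first part, the latter are the Ext groups in $\M(k)$.
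\end{proof}

\appendix
\section{Sheafifying stable categories}

We record the formal argument used in the proof of Theorem~\ref{embedding}. Here $X$ is noetherian of finite dimension, so that equivalences of $t$-sheaves are detected on stalks.

Let $\C$ be a presheaf on $\Site_X$ of symmetric monoidal stable $\infty$-categories. Let $\W\subset\C$ be a subpresheaf of full subcategories which contain the unit and are closed under finite sums and tensor products. We call the pair $(\C,\W)$ \emph{locally connective} if, for all $A,B\in\W(X)$, the presheaf $U\mapsto\map_{\C(U)}(A|_U,B|_U)$ is a $t$-sheaf with connective stalks. We write $\langle\W\rangle$ for the stable subcategory of $\C(X)$ generated by $\W(X)$.

\begin{pro}\label{comparison}
Let $(\C_1,\W_1)$ and $(\C_2,\W_2)$ be locally connective, and let $\W_1\simeq\W_2$ be an equivalence of presheaves of symmetric monoidal $\infty$-categories. Then $\W_1(X)\simeq\W_2(X)$ extends to an exact symmetric monoidal equivalence $\langle\W_1\rangle\simeq\langle\W_2\rangle$.

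If the given equivalence commutes with exact symmetric monoidal morphisms $\C_\nu\to\mathcal D$ to a $t$-sheaf $\mathcal D$, then so does the extension.
\end{pro}
\begin{proof}
Identify $\W_1$ and $\W_2$, and call them $\W$. Let $\mathcal K(U)$ be the stable envelope of the additive $\infty$-category $\W(U)$. This is the stable subcategory generated by the representables inside additive presheaves of spectra. It contains $\W(U)$ as a full subcategory, with connective mapping spectra. The construction is left adjoint to the forgetful functor from stable to additive $\infty$-categories, also in the symmetric monoidal setting (see \cite{Aok}).

We thus obtain morphisms $\mathcal K\to\C_\nu$. For $A,B\in\W(X)$, the map
\[
\map_{\mathcal K(U)}(A|_U,B|_U)\to\map_{\C_\nu(U)}(A|_U,B|_U)
\]
is a connective cover. By hypothesis it is an equivalence on stalks and its target is a sheaf. So it exhibits the target as the sheafification of the source.

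Let $L$ denote $t$-sheafification. For presheaves with values in compactly generated $\infty$-categories, $L$ is left exact and commutes with functors preserving limits and filtered colimits. This has two consequences. First, $L\mathcal K$ and $L\C_\nu$ are sheaves of symmetric monoidal stable $\infty$-categories. Secondly, for any presheaf of $\infty$-categories $\mathcal A$ and objects $A,B\in\mathcal A(X)$, the sheaf $\Map_{L\mathcal A}(A,B)$ is the sheafification of $\Map_{\mathcal A}(A,B)$. Indeed, the latter is the fibre over $(A,B)$ of the map from the presheaf of arrows to the presheaf of pairs of objects.

It follows that both functors in
\[
(L\mathcal K)(X)\longrightarrow(L\C_\nu)(X)\longleftarrow\C_\nu(X)
\]
induce equivalences on $\Map(A,B[n])$, for all $A,B\in\W(X)$ and $n\in\Z$. Being exact, they are fully faithful on the stable subcategories generated by $\W(X)$, and they map both onto the same subcategory of $(L\C_\nu)(X)$. So $\langle\W_\nu\rangle$ is equivalent, as a symmetric monoidal category, to the stable subcategory of $(L\mathcal K)(X)$ generated by $\W(X)$. This does not depend on $\nu$.

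For the last assertion, the two composites $\mathcal K\to\C_\nu\to\mathcal D$ agree by the universal property of $\mathcal K$. As $\mathcal D=L\mathcal D$, all the functors above lie over $\mathcal D(X)$.
\end{proof}

\end{document}
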